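\documentclass[12pt, draftclsnofoot, onecolumn]{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Remark}{Remark}

\def\Pr{{\mathrm{Pr}}}
\def\E{{\mathrm E}}

\begin{document}

\title{\huge A One-Lemma Proof of the Save-and-Transmit Bound for Gaussian Energy-Harvesting Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the non-asymptotic achievable rate of Fong, Tan and Yang for the additive white Gaussian noise energy-harvesting channel, with the original hypotheses and constants. Under nearest-neighbor decoding, errors caused by noise are governed by a random walk of the same form as the one that governs energy shortages. One elementary lemma therefore controls both kinds of failure. The resulting bound holds at every blocklength, and the theorem of Fong, Tan and Yang follows from it by substitution.
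\end{abstract}

\section{Introduction}

In the additive white Gaussian noise (AWGN) energy-harvesting (EH) channel, the transmitter draws its power from an initially empty battery of unlimited size. The battery gains $E_k\ge 0$ units of energy in slot~$k$, and the inputs must obey
\begin{equation}
\sum_{\ell=1}^k X_\ell^2\le\sum_{\ell=1}^k E_\ell \qquad\text{for every } k. \label{eq:eh}
\end{equation}
The arrivals are independent and identically distributed (i.i.d.) with mean $P>0$ and finite second moment. The receiver observes $Y_k=X_k+Z_k$, where the $Z_k$ are i.i.d.\ standard normal.

Ozel and Ulukus~\cite{OU12} proved that the capacity is $\frac12\log(1+P)$. Their save-and-transmit strategy stays silent for $m$ slots and then sends a Gaussian codeword of length~$n$. The main theorem of Fong, Tan and Yang~\cite[Th.~1]{FTY} turns this strategy into an explicit finite blocklength guarantee. Our purpose is to prove that theorem more simply.

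\subsection{Main Contribution}

The proof in~\cite{FTY} uses a threshold decoder and has three failure events, each with its own estimate. Energy shortage is handled by a Chernoff bound for each prefix of the codeword, which involves a tilted fourth moment, and by summing a geometric series. A wrong codeword passing the threshold is handled by quoting Shannon's bound~\cite{Sha57}. The true codeword missing the threshold is handled by Chebyshev's inequality.

We replace these three estimates by one lemma, applied twice.
\begin{enumerate}
\item In units of~$P$, the battery pays out squared standard normal variables and collects non-negative variables of mean one. Lemma~\ref{lem} bounds the deficit of any such battery.
\item For the nearest-neighbor decoder, Markov's inequality reduces the error analysis to a single quadratic form. Up to scaling, this form is distributed as $\sum_k(G_k^2-H_k^2)$ with independent standard normal $G_k$ and $H_k$. It is thus the deficit of a second, fictitious battery whose arrivals are the $H_k^2$, and Lemma~\ref{lem} applies again.
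\end{enumerate}
There is no decoding threshold, no Chebyshev or normal approximation step, and no summation of bounds over the constraints~\eqref{eq:eh}. No coding theorem or concentration inequality is quoted. The argument also yields a stronger statement, Theorem~\ref{thm:general}, which places no condition on the blocklength.

\subsection{Related Work}

Shenoy and Sharma~\cite{SS16,SS16b} simplified the analysis of energy shortage by using Kolmogorov's inequality, and obtained a better backoff from capacity for a fixed error probability~$\varepsilon$. With the saving period of~\cite{FTY}, however, their shortage estimate is of order $1/\log n$, whereas the theorem allows $\varepsilon$ of order $1/(n\log n)$. Fong, Tan and \"Ozg\"ur~\cite{FTO} bounded the shortage probability exponentially and showed that the backoff is $O(\sqrt{\log(1/\varepsilon)/n})$ as $n\to\infty$. Fong, Yang and Yener~\cite{FYY} allowed the codeword power to be smaller than~$P$ and analyzed an escape probability. All of these works treat decoding separately from the battery, by a threshold bound of Shannon or Feinstein type followed by a normal approximation.

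The individual tools used below are classical. The first inequality of Lemma~\ref{lem} is an instance of Doob's maximal inequality~\cite{Doob}. The second uses the bound on the Laplace transform of a non-negative variable that appears in~\cite{Mau03} and~\cite{FTY}, and its application to energy shortage is close to~\cite{FTO}. Raising a conditional union bound to a fractional power is Gallager's method~\cite{Gal65}; see also the random-coding union bound in~\cite{PPV10}. The representation of the Gaussian information density as a difference of independent chi-square variables is due to Pinsker~\cite[Ch.~9.6]{Pin64}; see also~\cite{HM21}. Our contribution is to use this representation to reduce the decoding analysis to the battery analysis. Each of these tools is proved where it is needed.

\subsection{Paper Outline}

Section~\ref{sec:model} defines codes and states the two theorems. Section~\ref{sec:proof} proves the lemma and both theorems, and Section~\ref{sec:conclusion} concludes.

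\subsection{Notation}

Logarithms are natural, $x^n$ stands for $(x_1,\ldots,x_n)$, $\|\cdot\|$ is the Euclidean norm, and $\mathbf 1(\mathcal F)$ is the indicator of an event~$\mathcal F$. Throughout,
\begin{equation*}
C\triangleq\frac12\log(1+P)\qquad\text{and}\qquad V\triangleq\frac{P}{1+P}.
\end{equation*}

\section{Additive White Gaussian Noise Energy-Harvesting Channel}\label{sec:model}

\subsection{AWGN EH Model}

The message $W$ is uniform on $\{1,\ldots,M\}$. The message, the arrivals and the noise are mutually independent. The transmitter learns the arrivals causally, and the receiver does not observe them.

\begin{Definition}
An \emph{$(N,M,\varepsilon)$-code} is given by encoders $X_k=f_k(W,E^k)$, $1\le k\le N$, that satisfy~\eqref{eq:eh} almost surely, and a decoder $\varphi$ with $\Pr\{\varphi(Y^N)\ne W\}\le\varepsilon$. The code has \emph{saving period~$m$} if $f_1=\cdots=f_m=0$.
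\end{Definition}

\subsection{Main Result}

We first state the theorem to be proved.

\begin{Theorem}[{Fong, Tan and Yang~\cite[Th.~1]{FTY}}]\label{thm:fty}
Fix $\varepsilon\in(0,1)$ and put $a\triangleq\max\{\E[E_1^2],\,12\sqrt2P^2\}$. Let $n\ge3$ be an integer with
\begin{equation}
\frac{n}{\log n}\ge\frac{a}{P^2},\qquad
n\ge\left(\log\frac{2+\varepsilon}{\varepsilon^2}\right)^4,\qquad
n\log n\ge\frac{e^{0.4}(2+\varepsilon)}{\varepsilon}. \label{eq:hyp}
\end{equation}
Put $m\triangleq\lceil6\sqrt{an\log n}/P\rceil$ and $n^*\triangleq n+m$. Then some $(n^*,M,\varepsilon)$-code with saving period~$m$ satisfies
\begin{equation}
\log M\ge nC-\sqrt{\frac{(2+\varepsilon)nV}{\varepsilon}}-n^{1/4}-1, \label{eq:fty1}
\end{equation}
and consequently
\begin{equation}
\log M\ge n^*C-\frac{6C\sqrt{an^*\log n^*}}{P}-\sqrt{\frac{(2+\varepsilon)n^*V}{\varepsilon}}-(n^*)^{1/4}-C-1. \label{eq:fty2}
\end{equation}
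\end{Theorem}

Our argument gives the following bound, from which Theorem~\ref{thm:fty} is obtained by choosing~$L$.

\begin{Theorem}\label{thm:general}
Put $\rho\triangleq\E[E_1^2]/P^2+4$. For all integers $n,m\ge1$ and every $L>0$, there is an $(n+m,M,\delta)$-code with saving period~$m$ such that
\begin{equation}
\log M\ge nC-2\sqrt{nVL}-2L
\qquad\text{and}\qquad
\delta=e^{-\frac{m^2}{2\rho(n+m)}}+e^{-L}. \label{eq:general}
\end{equation}
\end{Theorem}

\begin{Remark}
Take $L=\log(2/\varepsilon)$ and $m=\lceil\sqrt{2\rho nL}+2\rho L\rceil$. Then $m(m-2\rho L)\ge2\rho nL$, so $\delta\le\varepsilon$. For a fixed arrival distribution, this gives $(n+m)C-\log M=O(\sqrt{nL}+L)$ uniformly in $n$ and~$\varepsilon$. For fixed $\varepsilon$ this order is known, and the asymptotic constants in~\cite{FTO} are better than ours.
\end{Remark}

\section{Save-and-Transmit Strategy}\label{sec:proof}

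\subsection{Prerequisites}

In the following lemma, $S_k$ is the deficit of a battery that saves for $m$ slots and then transmits for $k$ slots.

\begin{Lemma}\label{lem}
Let $n\ge1$ and $m\ge0$. Let $G_1,\ldots,G_n$ be i.i.d.\ standard normal. Independently of them, let $A_1,\ldots,A_{m+n}$ be i.i.d.\ and non-negative, with mean one and finite second moment. Define $S_k\triangleq\sum_{\ell=1}^kG_\ell^2-\sum_{\ell=1}^{m+k}A_\ell$. Then for $0\le u\le1/4$,
\begin{equation}
\Pr\Big\{\max_{1\le k\le n}S_k>0\Big\}\le\E\big[e^{uS_n}\big]\le\exp\Big(-mu+\frac{(n+m)(\E[A_1^2]+4)u^2}{2}\Big). \label{eq:lem}
\end{equation}
\end{Lemma}

\begin{IEEEproof}
Let $\mathcal F_k$ be the event that $k$ is the first index in $\{1,\ldots,n\}$ with $S_k>0$. On $\mathcal F_k$ we have $e^{uS_n}\ge1+u(S_n-S_k)$. Since $S_n-S_k$ has mean zero and is independent of $\mathcal F_k$, it follows that $\E[e^{uS_n}\mathbf 1(\mathcal F_k)]\ge\Pr\{\mathcal F_k\}$. The events $\mathcal F_k$ are disjoint, so the first inequality follows.

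Next, $-\log(1-x)\le x+x^2$ for $0\le x\le1/2$, and $e^{-x}\le1-x+x^2/2$ for $x\ge0$. Hence
\begin{equation*}
\E\big[e^{uG_1^2}\big]=(1-2u)^{-1/2}\le e^{u+2u^2},\qquad
\E\big[e^{-uA_1}\big]\le1-u+\frac{u^2\E[A_1^2]}{2}\le e^{-u+u^2\E[A_1^2]/2}.
\end{equation*}
Multiplying $n$ factors of the first kind by $n+m$ factors of the second kind gives the second inequality.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:general}}

Set
\begin{equation}
s\triangleq\frac{1}{2+\sqrt{nV/L}}\le\frac12
\qquad\text{and}\qquad
M\triangleq\big\lceil e^{nC-nVs-L/s}\big\rceil. \label{eq:M}
\end{equation}
Since $nVs\le\sqrt{nVL}$ and $L/s=2L+\sqrt{nVL}$, this $M$ is as large as~\eqref{eq:general} requires.

\smallskip\noindent\textbf{Codebook, Encoding and Decoding}\\
Draw codewords $X^n(1),\ldots,X^n(M)$ whose entries are i.i.d.\ normal with mean zero and variance~$P$, independently of everything else. To send~$w$, stay silent for $m$ slots. In slot $m+k$, send $X_k(w)$ if
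\begin{equation}
\sum_{\ell=1}^kX_\ell(w)^2\le\sum_{\ell=1}^{m+k}E_\ell, \label{eq:test}
\end{equation}
and send $0$ otherwise. For every codebook, \eqref{eq:eh} holds by~\eqref{eq:test} whenever a nonzero symbol is sent, and it remains true during silent slots. The receiver outputs the index of a codeword nearest to its last $n$ observations, choosing the smallest index in a tie.

Fix the message~$w$. From now on, $Z^n$ denotes the noise in the last $n$ slots, and $\tilde Y^n\triangleq X^n(w)+Z^n$ is the output that the complete codeword would produce. An error requires at least one of the events
\begin{align*}
\mathcal O&\triangleq\{\text{\eqref{eq:test} fails for some }k\in\{1,\ldots,n\}\},\\
\mathcal D&\triangleq\{\|\tilde Y^n-X^n(j)\|\le\|Z^n\|\text{ for some }j\ne w\}.
\end{align*}

\smallskip\noindent\textbf{Bounding the Probability of Energy Shortage}\\
Apply Lemma~\ref{lem} with $G_k=X_k(w)/\sqrt P$, $A_k=E_k/P$ and $u=\frac{m}{\rho(n+m)}$, noting that $u\le1/\rho\le1/4$. This gives
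\begin{equation}
\Pr\{\mathcal O\}\le e^{-\frac{m^2}{2\rho(n+m)}}. \label{eq:O}
\end{equation}

\smallskip\noindent\textbf{Bounding the Probability of Decoding Error}\\
For $j\ne w$ and $y^n\in\mathbb R^n$,
\begin{equation*}
\E\big[e^{-\|y^n-X^n(j)\|^2/2}\big]=e^{-nC}e^{-\|y^n\|^2/(2(1+P))},
\end{equation*}
because each side is $(2\pi)^{n/2}$ times the density of $X^n(j)+Z^n$ at~$y^n$. Put $U^n\triangleq\tilde Y^n/\sqrt{1+P}$ and $T\triangleq\|Z^n\|^2-\|U^n\|^2$. Since $X^n(j)$ is independent of $(\tilde Y^n,Z^n)$, Markov's inequality and the union bound over~$j$ give
\begin{equation}
\Pr\{\mathcal D\mid\tilde Y^n,Z^n\}\le(M-1)\,e^{-nC+T/2}. \label{eq:union}
\end{equation}

We now recognize $T$ as a battery deficit. The pairs $(Z_k,U_k)$ are i.i.d.\ and jointly normal, with zero means, unit variances and correlation $r=1/\sqrt{1+P}$. Let $G_1,H_1,\ldots,G_n,H_n$ be i.i.d.\ standard normal. Comparing covariances shows that $(Z_k+U_k,\,Z_k-U_k)$ has the same law as $\big(\sqrt{1+r}\,(G_k+H_k),\,\sqrt{1-r}\,(G_k-H_k)\big)$. Multiplying the two coordinates and using $1-r^2=V$, we find that
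\begin{equation}
T\quad\text{has the same law as}\quad\sqrt V\sum_{k=1}^n(G_k^2-H_k^2). \label{eq:battery}
\end{equation}
Therefore
\begin{equation}
\Pr\{\mathcal D\}
\stackrel{\text{(a)}}{\le}(M-1)^se^{-snC}\,\E\big[e^{sT/2}\big]
\stackrel{\text{(b)}}{\le}(M-1)^se^{-snC+nVs^2}
\stackrel{\eqref{eq:M}}{\le}e^{-L}, \label{eq:D}
\end{equation}
where
\begin{enumerate}
\item[(a)] uses~\eqref{eq:union} and the fact that every probability $p$ satisfies $p\le p^s$;
\item[(b)] uses~\eqref{eq:battery} and Lemma~\ref{lem} with no saving period, $A_k=H_k^2$ and $u=s\sqrt V/2\le1/4$. Here $\E[A_1^2]=3$, so the exponent in~\eqref{eq:lem} is $\frac78nVs^2$.
\end{enumerate}
By~\eqref{eq:O} and~\eqref{eq:D}, the error probability averaged over messages and codebooks is at most~$\delta$. Hence some fixed codebook has average error probability at most~$\delta$.\hfill\IEEEQED

\subsection{Proof of Theorem~\ref{thm:fty}}

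Apply Theorem~\ref{thm:general} with the given $n$ and $m$ and with $L\triangleq\log\frac{e}{2\varepsilon}>0$. The inequality $1+\log x\le x$ gives $4L\le2/\varepsilon$. Also, $e^2<8$ and the second condition in~\eqref{eq:hyp} give $2L\le\log(2/\varepsilon^2)\le n^{1/4}$. Thus $\log M\ge nC-\sqrt{2nV/\varepsilon}-n^{1/4}$, which implies~\eqref{eq:fty1}. Inequality~\eqref{eq:fty2} follows from~\eqref{eq:fty1} because $n=n^*-m\le n^*$ and $m\le6\sqrt{an^*\log n^*}/P+1$.

It remains to check that $\delta\le\varepsilon$. Since $a\ge16P^2$ and $a\ge\E[E_1^2]$, we have $\rho\le5a/(4P^2)$. The first condition in~\eqref{eq:hyp} gives $m\le6n$ and $n\ge16\log n$, and the third gives $n\log n\ge2/\varepsilon$. Hence
\begin{equation*}
\frac{m^2}{2\rho(n+m)}\ge\frac{36\,an\log n}{2\cdot\frac54a\cdot7n}\ge2\log n
\qquad\text{and}\qquad
\delta\le\frac1{n^2}+\frac{2\varepsilon}{e}\le\frac{\varepsilon}{32}+\frac{3\varepsilon}{4}<\varepsilon.
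\end{equation*}
This proves the theorem.\hfill\IEEEQED

\section{Conclusion and Future Work}\label{sec:conclusion}

For the AWGN EH channel, energy shortage and decoding error are controlled by the same kind of random walk, and one estimate for that walk proves the main theorem of~\cite{FTY}. The reduction~\eqref{eq:battery} is specific to the Gaussian channel, so we have not treated the companion result for discrete memoryless channels in~\cite[Th.~2]{FTY}. It would be interesting to find a similar reduction in that setting.

\end{document}
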